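\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\V{{\mathbf V}}
\def\h{{\mathfrak h}}
\def\ii{{\mathbf i}}
\def\vv{{\mathbf v}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{A Short Proof of the Primitivity Theorem for $D_4$ Modular Forms}
\author{Claude}
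\date{Autonomous unpublished manuscript}

\begin{abstract}
McGlade proved that a level one quaternionic modular form on $G=\Spin(4,4)$ is determined by its primitive Fourier coefficients. We deduce this in under a page from one commutator relation in $\SL_3$. The argument shows more: it is enough to know the coefficients whose index has one prescribed entry equal to $1$. In a separate section we give a direct proof of McGlade's characterization of cusp forms of weight $\ell\geq 5$ by the Hecke bound. Neither proof uses Jacobi forms or holomorphic Fourier-Jacobi coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $G$ for the split, simply connected group of type $D_4$ over $\Q$. In \cite{McG26}, McGlade shows how to read off from the Fourier coefficients of a level one quaternionic modular form on $G$ whether the form is zero, and whether it is cuspidal. Our main aim is an elementary proof of his vanishing criterion. We also shorten the proof of the cuspidality criterion.

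\subsection{Quaternionic Modular Forms and Their Coefficients}
Modular forms on $G$ were studied by Weissman \cite{Wei06}, following the work of Gan-Gross-Savin \cite{GGS02} on $G_2$. Such a form $\varphi$ has Fourier coefficients $\varphi_B$ along a Heisenberg group $N_P\leq G$, indexed by pairs of integral matrices $B=[T_1,T_2]\in \mathrm{M}_2(\Z)^{\oplus 2}$. For $B\neq 0$, theorems of Wallach \cite{Wal03} and Pollack \cite{Pol20} show that $\varphi_B$ is a scalar $\Lambda_\varphi[B]$ times a function that depends only on $B$ and the weight.

\subsection{Determination by Primitive Coefficients}
Zagier \cite[p.~387]{Zag81} showed that a non-zero Siegel modular form of genus two, level one and positive weight has a non-zero coefficient at a primitive binary quadratic form. Yamana \cite{Yam09} extended this to holomorphic forms on other groups. Call $B$ \emph{primitive} if its eight entries are coprime. McGlade's analogue of Zagier's theorem \cite[Theorem 1.1]{McG26} is the last sentence of the following.

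\begin{theorem}\label{thm-main}
Let $\varphi$ be a quaternionic modular form on $G$ of level one and weight $\ell>0$. If $\Lambda_\varphi[T_1,T_2]=0$ whenever the upper left entry of $T_1$ equals $1$, then $\varphi=0$. In particular, $\varphi=0$ if $\Lambda_\varphi[B]=0$ for every primitive $B\in\mathrm{M}_2(\Z)^{\oplus 2}$.
\end{theorem}

The only earlier proof known to us is that of \cite{McG26}. It evaluates an integral of Pollack's Whittaker function, as in \cite{JMNPR24}, to turn the non-degenerate Fourier-Jacobi coefficients of $\varphi$ into holomorphic forms on $\Spin(2,3)$. It then passes to Jacobi forms and to elliptic modular forms by the method of Zagier and Yamana. The degenerate coefficients need a second argument, which goes through the constant term of $\varphi$ and a second archimedean integral.

Our proof uses only Fourier series on tori. Restrict $\varphi$ to a copy of $\SL_3$, and let $n$ be a non-zero frequency of least absolute value along the root group $u_{13}$. By the Euclidean algorithm, the $n$-th coefficient is invariant under $u_{12}(1/n)$ and $u_{23}(1/n)$. Their commutator $u_{13}(1/n^2)$ multiplies it by $e^{2\pi i/n}$, so $n=\pm1$. There is no division into cuspidal and non-cuspidal forms, and the differential equation satisfied by $\varphi$ enters only through the definition of $\Lambda_\varphi[B]$. The argument also applies to $G_2$ (Remark~\ref{rmk-G2}).

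Moving the characters of a two-dimensional unipotent group by $\SL_2$ is a standard device. It underlies the expansion of Piatetski-Shapiro and Shalika, and appears in \cite[\S 8]{GGS02} and in the work of Miller-Schmid \cite{MS06} on $\GL_3(\Z)$. What we add is the minimal choice of $n$, combined with the commutator.

\subsection{Cusp Forms and the Hecke Bound}
Kohnen-Martin \cite{KM14} characterized Siegel cusp forms of genus two by the size of their Fourier coefficients. To state the analogue on $G$, put $Q(B)=-\mathrm{disc}\,\det(xT_1-yT_2)$.

\begin{theorem}[{\cite[Theorem 1.4 and Remark 1.6]{McG26}}]\label{thm-cusp}
Let $\varphi$ be a quaternionic modular form on $G$ of level one and weight $\ell\geq 5$. If $\varphi$ is cuspidal, then
\begin{equation}\label{eqn-hecke}
\Lambda_\varphi[B]\ll_\varphi Q(B)^{\frac{\ell+1}{2}}
\end{equation}
for all $B\in\mathrm{M}_2(\Z)^{\oplus 2}$ with $Q(B)>0$. Conversely, if \eqref{eqn-hecke} holds for all primitive $B$ with $Q(B)>0$, then $\varphi$ is cuspidal.
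\end{theorem}

McGlade reduces the converse to lower bounds for the coefficients of Jacobi Eisenstein series. We instead compare a partial Fourier series of $\varphi$ at the two ends of a one-dimensional torus. B\"ocherer-Kohnen \cite{BK19} used this kind of comparison for Siegel modular forms. The last step, an expansion along a three-step unipotent group, adapts an idea from \cite[\S 8.2]{McG26}, but needs no archimedean integral. We do not revisit the application to the Maass Spezialschar or the result on other groups \cite[Theorems 1.3 and 1.5]{McG26}.

\subsection{The Structure of the Paper}
Sections~\ref{sec-alg} and~\ref{sec-qmf} set up notation. Theorem~\ref{thm-main} is proved in Section~\ref{sec-prim}. Theorem~\ref{thm-cusp} is proved in Section~\ref{sec-cusp}, and neither of these two sections depends on the other. No result of \cite{McG26} is assumed.

\section{Algebraic Preliminaries}\label{sec-alg}
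We keep the conventions of \cite{McG26}, and write $e(t)=e^{2\pi i t}$.

\subsection{The Group $G$}
Let $V$ be the quadratic space over $\Q$ with basis $b_{\pm1},\dots,b_{\pm4}$ and bilinear form $(b_i,b_j)=\delta_{i,-j}$, and let $G=\Spin(V)$. Its Lie algebra is $\wedge^2V$, where $v\wedge v'$ acts by $x\mapsto (x,v')v-(x,v)v'$. The root vectors are the $b_i\wedge b_j$ with $i\neq\pm j$, and their exponentials lie in $\Gamma=G(\Z)$. We identify $V_{2,2}=\Span\{b_{\pm3},b_{\pm4}\}$ with $(\mathrm{M}_2,\det)$ by
\[
t_{11}b_3+t_{12}b_{-4}-t_{21}b_4+t_{22}b_{-3}\longleftrightarrow \begin{pmatrix}t_{11}&t_{12}\\ t_{21}&t_{22}\end{pmatrix}.
\]

\subsection{The Heisenberg Group $N_P$}
Let $P=M_PN_P$ be the stabilizer of $U=\Span\{b_1,b_2\}$, where $M_P$ also stabilizes $\Span\{b_{-1},b_{-2}\}$. The Lie algebra of $N_P$ is $U\wedge V_{2,2}\oplus\Q\, b_1\wedge b_2$, and the second summand belongs to the center $Z$ of $N_P$. A pair $B=[T_1,T_2]\in\mathrm{M}_2(\R)^{\oplus2}$ defines a linear functional and a character of $N_P(\R)$ by
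\[
B(b_1\wedge v+b_2\wedge v'+t\,b_1\wedge b_2)=(T_1,v)+(T_2,v'),\qquad \varepsilon_B(\exp Y)=e(B(Y)).
\]
The $\varepsilon_B$ with $B$ integral are the characters of the torus $N_P(\Z)Z(\R)\backslash N_P(\R)$.

\subsection{A Copy of $\SL_3$}
Let $u_{ij}(t)=1+tE_{ij}\in\SL_3$. Let $\SL_3$ act in the standard way on the isotropic space with ordered basis $(b_1,b_3,b_{-2})$, dually on $(b_{-1},b_{-3},b_2)$, and trivially on $b_{\pm4}$. This action lifts to a homomorphism $\iota\colon\SL_3\to G$. The $u_{ij}(1)$ generate $\SL_3(\Z)$, so $\iota(\SL_3(\Z))\subseteq\Gamma$. We have $\iota(u_{13}(t))=\exp(t\,b_1\wedge b_2)$ and $\iota(u_{12}(s))=\exp(s\,b_1\wedge b_{-3})$. Hence
\begin{equation}\label{eqn-iota}
\iota(u_{13}(\R))=Z(\R),\qquad \varepsilon_{[T_1,T_2]}(\iota(u_{12}(s)))=e\big(s\,(T_1)_{11}\big).
\end{equation}
The next standard fact plays a similar role in \cite[\S 6.6]{McG26}.

\begin{lemma}\label{lem-gen}
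Let $\mathcal G$ be $\SL_3$ or $G$. Then $\mathcal G(\R)$ is generated by $\mathcal G(\Z)$ and the real points of any one root subgroup.
\end{lemma}
\begin{proof}
As $\mathcal G$ is split and simply connected, its root subgroups generate $\mathcal G(\R)$ \cite{Ste68}. They are conjugate under $\mathcal G(\Z)$, because the Weyl group has representatives in $\mathcal G(\Z)$ and is transitive on the roots.
\end{proof}

\section{Preliminaries on Quaternionic Modular Forms}\label{sec-qmf}
Let $K_\infty\leq G(\R)$ be the maximal compact subgroup that preserves the span of the vectors $b_i+b_{-i}$. For $\ell\geq1$ it acts irreducibly on $\V_\ell=\mathrm{Sym}^{2\ell}\C^2$, through a distinguished quotient $\mathrm{SU}(2)/\{\pm1\}$. A \emph{quaternionic modular form of level one and weight $\ell$} is an automorphic form
\[
\varphi\colon G(\Q)\backslash G(\A)/G(\widehat\Z)\to\V_\ell
\]
that satisfies $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K_\infty$ and is killed by the Schmid operator $D_\ell$ of \cite{Pol20}. By strong approximation the double quotient is $\Gamma\backslash G(\R)$, and we regard $\varphi$ as a smooth function on this space.

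For integral $B$, put $\varphi_B(g)=\int_{N_P(\Z)\backslash N_P(\R)}\varphi(ng)\varepsilon_B(n)^{-1}\,dn$, where the measure has total mass one. Thus $\varphi_0$ is the constant term along $N_P$. As $\varphi$ is smooth, we have the absolutely convergent Fourier series
\begin{equation}\label{eqn-FE}
\int_{Z(\Z)\backslash Z(\R)}\varphi(zg)\,dz=\sum_{B\in\mathrm{M}_2(\Z)^{\oplus2}}\varphi_B(g).
\end{equation}

For $B\neq0$, consider the smooth functions $\mathcal W\colon G(\R)\to\V_\ell$ of moderate growth with $D_\ell\mathcal W=0$ and $\mathcal W(ngk)=\varepsilon_B(n)k^{-1}\mathcal W(g)$ for $n\in N_P(\R)$ and $k\in K_\infty$. They are the multiples of one function $\mathcal W_B$, which may be zero \cite[Theorem 1.2.1]{Pol20}. The scalar $\Lambda_\varphi[B]$ is defined by
\begin{equation}\label{eqn-Lambda}
\varphi_B=\Lambda_\varphi[B]\,\mathcal W_B,
\end{equation}
with $\Lambda_\varphi[B]=0$ if $\mathcal W_B=0$. For Theorem~\ref{thm-main} we need only that $\Lambda_\varphi[B]=0$ implies $\varphi_B=0$.

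\section{The Primitivity Theorem}\label{sec-prim}
\subsection{The First Fourier Coefficient on $\SL_3$}

\begin{proposition}\label{prop-SL3}
Let $F$ be a continuous function on $\SL_3(\Z)\backslash\SL_3(\R)$ with values in a finite-dimensional complex vector space. Suppose that for all $h\in\SL_3(\R)$,
\begin{equation}\label{eqn-first}
\int_0^1\!\!\int_0^1F(u_{13}(t)u_{12}(s)h)\,e(-s)\,dt\,ds=0.
\end{equation}
Then $F$ is constant.
\end{proposition}
\begin{proof}
For $m,n\in\Z$ and $u\in\{u_{12},u_{23}\}$, define
\[
F_n(h)=\int_0^1F(u_{13}(t)h)e(-nt)\,dt,\qquad F^u_{m,n}(h)=\int_0^1F_n(u(s)h)e(-ms)\,ds.
\]
The $F^u_{m,n}$ are the Fourier coefficients of $F$ along the abelian group $u(\R)u_{13}(\R)\simeq\R^2$. This group is normalized by a copy of $\SL_2(\Z)$ in $\SL_3(\Z)$: the lower right block if $u=u_{12}$, and the upper left block if $u=u_{23}$. Left translation by this block permutes the functions $F^u_{m,n}$, acting on the index $(m,n)$ through the whole of $\SL_2(\Z)$. Therefore
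\begin{equation}\label{eqn-gcd}
\text{whether $F^u_{m,n}$ vanishes identically depends only on $u$ and $\gcd(m,n)$.}
\end{equation}

Suppose $F$ is not constant. By Lemma~\ref{lem-gen} it is not left invariant under $u_{13}(\R)$, so $F_n\not\equiv0$ for some $n\neq0$. Choose such an $n$ with $|n|$ minimal.

If $F^u_{m,n}\not\equiv0$ and $d=\gcd(m,n)$, then $F^u_{0,d}\not\equiv0$ by \eqref{eqn-gcd}, and so $F_d\not\equiv0$. Minimality gives $d=|n|$, that is, $n\mid m$. Thus every frequency of $s\mapsto F_n(u(s)h)$ is a multiple of $n$. It follows that $F_n$ is left invariant under both $u_{12}(1/n)$ and $u_{23}(1/n)$, and hence under their commutator $u_{13}(1/n^2)$. But
\[
F_n(u_{13}(1/n^2)h)=e(1/n)F_n(h),
\]
so $n=\pm1$. Since $F_n\not\equiv 0$, some $F^{u_{12}}_{m,n}$ is non-zero, and now $\gcd(m,n)=1$. By \eqref{eqn-gcd}, $F^{u_{12}}_{1,0}\not\equiv0$. This contradicts \eqref{eqn-first}.
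\end{proof}

\subsection{From $\SL_3$ to $G$}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $g\in G(\R)$ and put $F(h)=\varphi(\iota(h)g)$. By \eqref{eqn-iota} and \eqref{eqn-FE}, the left side of \eqref{eqn-first} equals
\[
\sum_{B=[T_1,T_2]\colon (T_1)_{11}=1}\varphi_B(\iota(h)g).
\]
Every term is zero, by the hypothesis and \eqref{eqn-Lambda}. So $F$ is constant by Proposition~\ref{prop-SL3}. As $g$ was arbitrary, $\varphi$ is left invariant under the root subgroup $Z(\R)$, and Lemma~\ref{lem-gen} shows that $\varphi$ is constant. Its value is a $K_\infty$-fixed vector of $\V_\ell$, which is zero because $\ell>0$. The last assertion follows, since an index with an entry equal to $1$ is primitive.
\end{proof}

\begin{remark}\label{rmk-G2}
In split $G_2$ the indices are integral binary cubic forms. The long roots give a map $\iota\colon\SL_3\to G_2$ that satisfies \eqref{eqn-iota}, with the leading coefficient of the cubic in place of $(T_1)_{11}$. Lemma~\ref{lem-gen} for $G$ is replaced by Borel density: the Lie algebra of a closed subgroup containing $G_2(\Z)$ and $Z(\R)$ is a non-zero ideal, so the subgroup is $G_2(\R)$. The proof above then shows that a level one modular form on $G_2$ of positive weight is determined by its coefficients at \emph{monic} cubics. For cuspidal Hecke eigenforms and primitive cubics, see \cite[Theorem 16.12]{GGS02}.
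\end{remark}

\section{The Hecke Bound and Cuspidality}\label{sec-cusp}
In this section $\varphi$ has level one and weight $\ell\geq5$. We write $\Lambda=\Lambda_\varphi$, fix a $K_\infty$-invariant norm on $\V_\ell$, and let $\h$ be the upper half plane.

\subsection{Indices as Polynomials}
For $z\in\C^3$, let
\[
\omega(z)=(b_2-z_1b_1)\wedge(b_{-3}+z_2b_{-4}+z_3b_4-z_2z_3b_3).
\]
We record $B$ by the polynomial
\[
p_B(z)=B(\omega(z))=az_1z_2z_3+m_1z_2z_3+m_2z_1z_3+m_3z_1z_2+c\cdot z+d,
\]
and write $B=(a,m,c,d)$ with $m,c\in\R^3$. Up to sign, these coordinates are the entries of $T_1$ and $T_2$. For a real vector, $|\cdot|$ denotes the sum of the absolute values of the coordinates. The number $Q(B)$ is the Gram determinant of $T_1,T_2$, and expanding it gives
\begin{equation}\label{eqn-Q}
Q(0,m,c,d)=(m\cdot c)^2-2\sum_i m_i^2c_i^2-4m_1m_2m_3d.
\end{equation}

Let $M^0$ be the identity component of $M_P(\R)$, so that $G(\R)=N_P(\R)M^0K_\infty$. For $r\in M^0$ put $\nu(r)=\det(r|_U)$ and $B\cdot r=B\circ\Ad(r)$. Then $Q(B\cdot r)=\nu(r)^2Q(B)$. Identify the derived group of $M_P$ with $\SL_2^3$, so that $U\wedge V_{2,2}$ is the tensor product of the three standard representations and $\omega(z)=\bigotimes_i\binom{z_i}{1}$. Then
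\[
p_{B\cdot\gamma}(z)=j(\gamma,z)\,p_B(\gamma z)\qquad(\gamma\in\SL_2(\R)^3),
\]
where $j$ is the product of the three usual automorphy factors. The translation $z\mapsto z+\xi$ is given by $\tau(\xi)=\exp(\sum\xi_iX_i)$, where
\[
X_1=b_{-2}\wedge b_1,\qquad X_2=b_{-4}\wedge b_3,\qquad X_3=b_4\wedge b_3.
\]

The $X_i$ are the root vectors for the three outer simple roots. Let $L\simeq\SL_2$ be the subgroup for the middle simple root, acting on $\Span\{b_2,b_3\}$. It contains
\[
h_t=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\in M^0\quad(t>0),\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in\Gamma\cap K_\infty.
\]
We have $\nu(h_t)=t$ and $(a,m,c,d)\cdot h_t=(a/t,m,tc,t^2d)$. For $m\in\Z^3$, define
\[
\Psi_m=\sum_{c\in\Z^3,\,d\in\Z}\varphi_{(0,m,c,d)}.
\]
This is a Fourier coefficient of $\varphi$ along the abelian group $A$ whose Lie algebra has basis
\[
b_1\wedge b_2,\quad b_1\wedge b_3,\quad b_2\wedge b_3,\quad b_1\wedge b_4,\quad b_1\wedge b_{-4},
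\]
for a character that is trivial on the first two root groups. The group $L$ preserves the span of the first two vectors and fixes the other three. So $\Psi_m$ is left invariant under $w$, and the relation $wh_t=h_{1/t}w$ gives
\begin{equation}\label{eqn-flip}
\|\Psi_m(h_t)\|=\|\Psi_m(h_{1/t})\|.
\end{equation}

\subsection{The Whittaker Function and the Constant Term}
We need two results of Pollack. They are stated in \cite{Pol20} for the adjoint group, and apply here because the center of $G(\R)$ lies in $K_\infty$ and acts trivially on $\V_\ell$. For part (i) in the present coordinates, see \cite[Theorem 4.5]{JMNPR24}. Put $\ii=(i,i,i)$, and write $B\succeq0$ if $p_B$ has no zero on $\h^3$.

\begin{theorem}[{\cite[Theorem 1.2.1 and Proposition 11.1.1]{Pol20}}]\label{thm-pollack}
There is a basis $\vv_{-\ell},\dots,\vv_\ell$ of $\V_\ell$ with the following properties.
\begin{enumerate}
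\item[(i)] Let $B\neq 0$. Then $\mathcal W_B=0$ unless $B\succeq0$. If $B\succeq0$ and $r\in M^0$, then
\[
\mathcal W_B(r)=\nu(r)^{\ell+1}\mathcal K\big(p_{B\cdot r}(\ii)\big),\qquad \mathcal K(\beta)=\sum_{k=-\ell}^{\ell}\Big(\frac{|\beta|}{\beta}\Big)^kK_k(2\pi|\beta|)\,\vv_k,
\]
where $K_k$ is the $K$-Bessel function.
\item[(ii)] There are $\lambda\in\C$ and holomorphic modular forms $H_\pm$ on $\h^3$, of weight $(\ell,\ell,\ell)$ and level $\SL_2(\Z)^3$, such that
\[
\varphi_0(r)=\nu(r)^{\ell+1}\Big(j_r^{-\ell}H_+(z_r)\,\vv_\ell+\lambda\vv_0+\overline{j_r^{-\ell}H_-(z_r)}\,\vv_{-\ell}\Big)\qquad(r\in M^0).
\]
Here $j_r\in\C^\times$ and $z_r\in\h^3$ are defined by $\Ad(r)\omega(\ii)=j_r\omega(z_r)$.
\end{enumerate}
\end{theorem}

The function $\mathcal K$ never vanishes, and $\|\mathcal K(\beta)\|\ll_\delta e^{-|\beta|}$ for $|\beta|\geq\delta>0$. Part (i) gives $\mathcal W_B(\gamma g)=\mathcal W_{B\cdot\gamma}(g)$ for $\gamma\in\SL_2(\R)^3$. For $\gamma\in\SL_2(\Z)^3$ we also have $\varphi_B(\gamma g)=\varphi_{B\cdot\gamma}(g)$. Hence $\Lambda$ is constant on $\SL_2(\Z)^3$-orbits, and
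\begin{equation}\label{eqn-inv}
\varphi_{(0,0,c,d)}(\tau(\xi)g)=\varphi_{(0,0,c,d)}(g)\qquad\text{if $(c,d)\neq0$, $\xi\in\R^3$ and $c\cdot\xi=0$.}
\end{equation}

\subsection{The Growth Argument}
Let $\mathcal P$ be the set of triples of positive integers with greatest common divisor $1$.

\begin{proposition}\label{prop-growth}
Suppose \eqref{eqn-hecke} holds for all primitive $B$ with $Q(B)>0$. Then $\Lambda[(0,m,0,0)]=0$ for every $m\in\mathcal P$.
\end{proposition}
\begin{proof}
Fix $m\in\mathcal P$, and let $B=(0,m,c,d)\succeq0$ be integral. Implied constants may depend on $\varphi$ and $m$. We first claim that
\begin{equation}\label{eqn-coeff}
\Lambda[B]\ll(1+|c|+|d|^{1/2})^{\ell+1}.
\end{equation}
Translation by $\xi$ changes $c$ by a linear function of $\xi$ of determinant $2m_1m_2m_3\neq0$. So a real translate of $B$ has the form $(0,m,0,d')$. Its polynomial takes the value $d'-|m|y^2$ at $y\ii$, and this is non-zero for all $y>0$. Thus $d'\leq0$, and $Q(B)\geq0$ by \eqref{eqn-Q}. If $Q(B)>0$, then \eqref{eqn-coeff} follows from the hypothesis and \eqref{eqn-Q}, since $B$ is primitive. If $Q(B)=0$, then $c$ determines $d$. These $B$ therefore form finitely many orbits under $\tau(\Z^3)$, and $\Lambda$ is bounded on them. This proves the claim.

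By Hurwitz's theorem, the set of real $B'\succeq0$ with $|B'|=1$ is closed, hence compact. So there is a $\delta>0$ with $|p_{B'}(\ii)|\geq\delta|B'|$ for all $B'\succeq0$. Taking $B'=B\cdot h_t$ in Theorem~\ref{thm-pollack}(i) and using \eqref{eqn-coeff}, we obtain
\begin{equation}\label{eqn-term}
\|\varphi_B(h_t)\|\ll t^{\ell+1}(1+|c|+|d|^{1/2})^{\ell+1}e^{-\delta(t|c|+t^2|d|)}\qquad(t>0).
\end{equation}
By dominated convergence, only the term $(c,d)=0$ contributes to the limit
\[
\lim_{t\to\infty}t^{-\ell-1}\Psi_m(h_t)=\Lambda[(0,m,0,0)]\,\mathcal K(-|m|).
\]
On the other hand, \eqref{eqn-flip} and \eqref{eqn-term} give, for $t\geq1$,
\[
\|\Psi_m(h_t)\|=\|\Psi_m(h_{1/t})\|\ll\sum_{c\in\Z^3,\,d\in\Z}\Big(1+\frac{|c|}{t}+\frac{|d|^{1/2}}{t}\Big)^{\ell+1}e^{-\delta(|c|/t+|d|/t^2)}\ll t^3\cdot t^2.
\]
Since $\ell+1>5$, the limit is zero.
\end{proof}

\subsection{Vanishing of the Constant Terms}
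\begin{lemma}\label{lem-hol}
Let $H=\sum_c\alpha(c)e(c\cdot z)$ be a non-zero holomorphic modular form of weight $(\ell,\ell,\ell)$ and level $\SL_2(\Z)^3$. Then $\alpha(c)\neq0$ for some $c\in\mathcal P$.
\end{lemma}
\begin{proof}
We follow \cite[\S 4.6]{McG26}. A non-zero elliptic modular form of positive weight is not constant. Applying this in $z_1$ and then in $z_2$ gives $c_1,c_2>0$ such that $\sum_n\alpha(c_1,c_2,n)e(nz_3)$ is a non-zero form of level one and weight $\ell$. Such a form has a non-zero coefficient of index prime to any given positive integer \cite[Theorem 4.6.8(1)]{Miy89}. Take that integer to be $2c_1$.
\end{proof}

\begin{proposition}\label{prop-cusp}
If $\Lambda[(0,m,0,0)]=0$ for every $m\in\mathcal P$, then $\varphi$ is cuspidal.
\end{proposition}
\begin{proof}
For $c,c'\in\Z^3$, put
\[
f_{c,c'}(g)=\int_{(\R/\Z)^3}\sum_{d\in\Z}\varphi_{(0,0,c,d)}(\tau(\xi)g)\,e(-c'\cdot\xi)\,d\xi.
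\]
Let $Y_i$ be the coefficient of the monomial $z_i$ in $\omega(z)$. Let $N'$ be the unipotent group generated by $A$ and the root groups of the $X_i$ and $Y_i$. The quotient $N'/A$ is abelian, and $f_{c,c'}$ is the Fourier coefficient of $\varphi$ along $N'$ for the character of $N'/A$ given by $Y_i\mapsto c_i$, $X_i\mapsto c_i'$. The group $L$ normalizes $N'$ and $A$, and acts on the three planes $\Span\{Y_i,X_i\}$ by the same standard representation. So the vanishing of $f_{c,c'}$ depends only on the $2\times3$ matrix with rows $c,c'$ up to row operations from $\SL_2(\Z)$. Also, by \eqref{eqn-inv},
\begin{equation}\label{eqn-const}
f_{0,c'}(g)=\int_{(\R/\Z)^3}\varphi_0(\tau(\xi)g)\,e(-c'\cdot\xi)\,d\xi\qquad(c'\neq0).
\end{equation}

\emph{Step 1: $H_\pm=0$.} Let $c\in\mathcal P$. Inverting all three variables carries $(0,c,0,0)$ to $(0,0,c,0)$, and integral translations carry this to every $(0,0,c,d)$. Thus $f_{c,0}=0$, and so $f_{0,\pm c}=0$. By \eqref{eqn-const} and Theorem~\ref{thm-pollack}(ii), the $c$-th coefficients of $H_+$ and $H_-$ vanish. Lemma~\ref{lem-hol} gives $H_\pm=0$. Then \eqref{eqn-const} gives $f_{0,c'}=0$ for all $c'\neq0$.

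\emph{Step 2: $\varphi_{(0,0,c,d)}=0$ for all $c$ and $d$.} Let $c\neq0$. If $c'\in\Q c$, a row operation clears the first row, so $f_{c,c'}=0$ by Step 1. If $c'\notin\Q c$, choose $\xi$ with $c\cdot\xi=0$ and $c'\cdot\xi=1/2$. Left translation by $\tau(\xi)$ changes the sign of $f_{c,c'}$, and also fixes it by \eqref{eqn-inv}. So $f_{c,c'}=0$ for every $c'$. Hence $\sum_d\varphi_{(0,0,c,d)}=0$, and each term of this Fourier series vanishes.

For $d\neq0$, inverting $z_1$ carries $(0,0,0,d)$ to $(0,0,(d,0,0),0)$, so $\varphi_{(0,0,0,d)}=0$ as well. Therefore $\Psi_0(h_t)=\varphi_0(h_t)=t^{\ell+1}\lambda\vv_0$. Now \eqref{eqn-flip} forces $\lambda=0$, and so $\varphi_0=0$.

\emph{Step 3: the other maximal parabolic subgroups.} Let $N_i$ be the unipotent radical of the standard maximal parabolic subgroup attached to the simple root of $X_i$. The group $N_i\cap N_P$ is generated by $Z$ and the root groups belonging to the monomials of $\omega(z)$ divisible by $z_i$. So the constant term of $\varphi$ along $N_i\cap N_P$ is the sum of the $\varphi_B$ for which $p_B$ does not involve $z_i$. With $\{i,j,k\}=\{1,2,3\}$, such a polynomial is $(m_iz_j+c_k)z_k+c_jz_j+d$, and the $j$-th copy of $\SL_2(\Z)$ can be used to make $m_i=0$. Thus $\varphi_B=0$ by Step 2.

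The constant terms along $N_P,N_1,N_2,N_3$ therefore vanish on $G(\R)$. They vanish on $G(\A)$ because $G(\A)=P_0(\Q)G(\R)G(\widehat\Z)$, where $P_0$ is the standard Borel subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp}]
The converse follows from Propositions~\ref{prop-growth} and~\ref{prop-cusp}. The bound for cusp forms is Hecke's argument, as in \cite[Proposition 8.6]{GGS02} and \cite[\S 5.3]{McG26}. Let $\varphi$ be cuspidal, hence bounded, and let $B\succeq0$ have $Q(B)>0$. Then $T_1$ and $T_2$ span a definite plane. The group $M^0$ maps onto $\GL_2^+(\R)\times\SO(2,2)^0$. The first factor can make the Gram matrix of $T_1,T_2$ equal to $\pm1_2$, and by Witt's theorem such pairs form finitely many orbits under the second. So some $r\in M^0$ moves $B$ into a fixed finite set on which $Q=1$. Then $\nu(r)=Q(B)^{-1/2}$, and Theorem~\ref{thm-pollack}(i) gives
\[
|\Lambda[B]|\,Q(B)^{-\frac{\ell+1}{2}}\ll\|\varphi_B(r)\|\leq\sup_g\|\varphi(g)\|.\qedhere
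\]
\end{proof}

\end{document}
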